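\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On EFX Allocations with Restricted Tri-Valued Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents with additive utilities who value each of $m$ indivisible goods at $a$, $b$ or $0$, where $a>b>0$. Such an instance is \emph{restricted} if every good has a base value, $a$ or $b$, and every agent values the good either at its base value or at $0$.

We prove that every restricted instance has a complete allocation that is envy-free up to any good (EFX), for any number of agents and any ratio $r=a/b$. This holds in the strong sense, where the removed good may be worthless to the envious agent. If $r$ is an integer, the allocation can be computed in polynomial time. EFX existence is open both for tri-valued and for restricted additive utilities, and our theorem settles it on the intersection of these two classes.

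We also show that, under the original definition of EFX in which only positively valued goods are removed, every instance with values in $\{0,b,a\}$ has an EFX and Pareto-optimal allocation, whether or not it is restricted.
\end{abstract}

\section{Introduction}
When goods cannot be split, some envy among their recipients is unavoidable. A basic question in fair division is how little envy one can always guarantee. We study this question for additive utilities that take few values.

\paragraph{Envy-freeness up to any good.}
An allocation is EFX if no agent prefers another agent's bundle to her own once an arbitrary good is removed from it. Caragiannis et al.~\citep{CKM} required this only for goods that the envious agent values positively; we call their notion EFX$^+$. Following Plaut and Roughgarden~\citep{PR}, we reserve the name EFX for the stronger notion that covers all goods. For additive utilities, EFX allocations exist for two, three and, by a recent preprint, four agents~\citep{PR,CGM,Four}. For submodular utilities they may fail to exist~\citep{NoEFX}. The general additive case is open.

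\paragraph{Tri-valued and restricted additive utilities.}
For an arbitrary number of agents, EFX allocations exist when all values come from a set of two numbers~\citep{ABFHV}. Two classes lie just beyond this result. In a \emph{tri-valued} instance, all values come from a set of three numbers. In a \emph{restricted additive} instance, each good has a base value, and each agent values it at that value or at $0$. Both are named in~\citep{Four} as classes for which existence is open beyond four agents.

\paragraph{Restricted tri-valued utilities.}
We study the instances that belong to both classes. Apart from bi-valued instances and identical utilities, these are the restricted additive instances with two base values, which we scale to $1$ and $r>1$. They already show a difficulty that bi-valued instances do not have.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
good & 1 & 2 & 3\\ \hline
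agent 1 & $r$ & 1 & 0\\ \hline
agent 2 & $r$ & 0 & 1\\ \hline
\end{tabular}
\end{center}
In this familiar example (cf.~\citep{PR}), EFX forces good 1 to be allocated alone. Some good must therefore go to an agent who does not want it, and no Pareto-optimal allocation is EFX. With many agents, the problem is to find a place for such goods without making a third party envious.

\subsection{Our Results}
Our main result is that a complete EFX allocation exists in every restricted tri-valued instance (Theorem~\ref{thm:main}). Only goods of the smaller base value are ever wasted in it. For integer $r$, we give a separate and simpler argument that runs in polynomial time (Theorem~\ref{thm:int}).

Our second result drops the restriction. For all instances with values in $\{0,b,a\}$, maximum Nash welfare allocations are EFX$^+$, and an EFX$^+$ allocation can be found in polynomial time (Theorem~\ref{thm:mnw}). This answers the existence question, in its original form, for tri-valued instances whose lowest value is zero.

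We do not settle EFX for all tri-valued instances or for all restricted additive instances. For fractional $r$, Theorem~\ref{thm:main} comes without a polynomial time bound.

\subsection{Related Work}
\paragraph{Existential results.}
Amanatidis et al.~\citep{ABFHV} proved EFX existence for bi-valued utilities, and Bu, Song and Yu~\citep{BSY} proved it for all utilities with marginals in $\{0,1\}$. For restricted additive utilities, Kaviani, Seddighin and Shahrezaei~\citep{KSS} obtained EFX when each good is valued by at most two agents. We place no such bound on who values which goods. EFX allocations also exist for three types of goods~\citep{Three}, whereas our instances may have exponentially many types.

\paragraph{Relaxed guarantees.}
For tri-valued utilities, Amanatidis, Filos-Ratsikas and Sgouritsa~\citep{AFS} obtained a $2/3$-approximation of EFX. For restricted additive utilities, one can obtain a $1/\sqrt2$-approximation~\citep{KSS}, envy-freeness up to any two goods~\citep{ARS}, EFX with at most $\lfloor n/2\rfloor-1$ goods discarded~\citep{ARS}, or EFX$^+$~\citep{AFMMR}. On the intersection of the two classes, Theorem~\ref{thm:main} removes all of these relaxations.

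\paragraph{Other related work.}
We use envy-cycle rotation~\citep{LMMS}, minimal envied subsets~\citep{CKMS}, and leximin potentials~\citep{PR}. Lemma~\ref{lem:light} adapts the argument of~\citep{BSY}. Lemma~\ref{lem:levels} is the standard exchange-path argument for binary utilities (see~\citep{HPPS}). Theorem~\ref{thm:mnw} starts from the single-transfer inequality that~\citep{CKM} use to analyze Nash welfare.

\section{Preliminaries}
Let $N$ be a set of $n$ agents and $M$ a set of $m$ goods. Agent $i$ has an additive utility function $v_i$, and she \emph{likes} $g$ if $v_i(g)>0$. A \emph{partial allocation} $\mathbf X=(X_i)_{i\in N}$ consists of disjoint subsets of $M$. It is \emph{complete} if they cover $M$, and \emph{clean} if every agent likes all her goods. We write $u_i=v_i(X_i)$, and $S+g$ and $S-g$ for adding and removing a good.

Agent $i$ \emph{envies} a set $S$ if $v_i(S)>u_i$. She \emph{strongly envies} $S$ if she envies $S-g$ for some $g\in S$. She (strongly) envies agent $j$ if she (strongly) envies $X_j$. A partial allocation is:
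\begin{itemize}
\item \emph{EFX} if no agent strongly envies another;
\item \emph{EFX$^+$} if $v_i(X_j-g)\le u_i$ for all $i,j$ and all $g\in X_j$ that $i$ likes.
\end{itemize}
Under EFX, nobody envies a proper subset of a bundle. In particular, an agent who envies $j$ likes every good in $X_j$.

\begin{definition}[Restricted Tri-Valued Instance]
An instance is \emph{restricted tri-valued} with ratio $r>1$ if each good is either \emph{heavy}, with $v_i(g)\in\{0,r\}$ for all $i$, or \emph{light}, with $v_i(g)\in\{0,1\}$ for all $i$. The \emph{base value} of the good is $r$ or $1$, respectively.
\end{definition}
Goods that nobody likes are classified as light. Thus every heavy good is liked by someone.

\section{On EFX Allocations}
Throughout this section the instance is restricted tri-valued.

\begin{theorem}\label{thm:main}
For every real $r>1$, there is a complete EFX allocation in which each heavy good goes to an agent who likes it.
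\end{theorem}

Sect.~\ref{sec:int} gives the algorithm for integer ratios. The proof of Theorem~\ref{thm:main}, in Sects.~\ref{sec:general} and~\ref{sec:proof}, is independent of it.

\subsection{Special Case Where $r$ Is an Integer}\label{sec:int}
\begin{theorem}\label{thm:int}
If $r$ is an integer, a complete EFX allocation can be computed in polynomial time.
\end{theorem}

We use one insertion step for each kind of good.

\begin{lemma}\label{lem:heavy}
Let $r$ be an integer, and let $\mathbf X$ be clean and EFX with an unallocated heavy good. In polynomial time, we can find a clean EFX partial allocation that allocates one more heavy good and lowers no utility.
\end{lemma}
\begin{proof}
Among the pairs $(x,g)$ in which $x$ likes an unallocated heavy good $g$, choose one minimizing $u_x$. Change $X_x$ as follows.
\begin{enumerate}
\item If $x$ holds $t\ge1$ light goods, replace $\min\{r,t\}$ of them by $g$.
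\item If $x$ holds no light good, and every agent who envies $x$ likes $g$, add $g$.
\item Otherwise, $X_x$ has only heavy goods and is envied by some $y$ who does not like $g$. Replace a good $h\in X_x$ by $g$.
\end{enumerate}
No utility decreases, and we check that EFX is kept. Suppose an agent $i$ does not like $g$. In cases 1 and 3, she values the new bundle as she does a proper subset of $X_x$. In case 2, she did not envy $X_x$. So she does not envy the new bundle.

Now suppose $i$ likes $g$, so that $u_i\ge u_x$. Either the new bundle has total base value $u_x$, or it consists of $g$ and the heavy goods of $X_x$. In both cases, removing any good leaves base value at most $u_x$. So $i$ does not strongly envy it.

Cases 1 and 2 finish the task. In case 3, all utilities are unchanged, $y$ likes the released heavy good $h$, and $u_y<v_y(X_x)\le u_x$. We then repeat with a poorer agent, which can happen at most $n$ times.
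\end{proof}

\begin{lemma}\label{lem:light}
Let $r$ be an integer, let $\mathbf X$ be EFX, and let $g$ be an unallocated light good. In polynomial time, we can either add $g$ to a bundle while keeping EFX, or find an EFX partial allocation with larger total utility.
\end{lemma}
\begin{proof}
Draw an arc $i\to j$ when $i\ne j$ and $v_i(X_j)\ge u_i$. Let $C$ be a strongly connected component that no arc enters. If an arc inside $C$ has $v_i(X_j)>u_i$, rotate the bundles along a cycle through it. This keeps EFX and raises the total utility. So assume that nobody envies a member of $C$. By integrality, $v_i(X_j)\le u_i-1$ for all $i\notin C$ and $j\in C$.

If no member of $C$ likes $g$, add $g$ to the bundle of any member. Nobody envies the new bundle.

Otherwise, let $x\in C$ like $g$. Then $x$ envies $X_x+g$. Delete goods from this set one at a time to obtain an inclusion-minimal set $Z$ that some agent $z$ envies. Since $v_z(X_x)\ge v_z(Z)-1\ge u_z$, we have $z\in C$. Along a simple path from $x$ to $z$, give each agent the bundle of the next one, and give $Z$ to $z$. No utility decreases and $u_z$ increases. The result is EFX by the minimality of $Z$.
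\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
If $r>m$, replacing $r$ by $m+1$ changes no comparison between bundles. So assume $r\le m+1$. Start from the empty allocation and work in phases. In each phase, first discard all goods that their owners do not like. Then allocate all heavy goods by Lemma~\ref{lem:heavy}. Finally, apply Lemma~\ref{lem:light} until the allocation is complete or the total utility rises. The total utility is an integer at most $m(m+1)$, and it rises in every phase but the last.
\end{proof}

\subsection{General Case Where $r$ May Be Fractional}\label{sec:general}
\paragraph{Technical overview.}
Lemma~\ref{lem:light} relies on the fact that an agent who is within one light good of envying a bundle already values it as much as her own. For fractional $r$ she may be slightly short. Several agents on a cycle may then need the same unallocated good, and only one can have it.

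We therefore let agents lose utility. We first balance the heavy goods and measure each agent by a \emph{score}, which discounts the heavy goods she is guaranteed. Scores have only two possible fractional parts. As a result, an agent who loses less than one unit cannot fall below the lowest score on her cycle. One spare good then makes the rotation a strict leximin improvement. Afterwards we restore EFX by deleting light goods, and we show that this does not undo the improvement.

\begin{lemma}\label{lem:levels}
There are integers $k_i\ge0$ and an assignment $(H_i)_{i\in N}$ of all heavy goods to agents who like them such that:
\begin{itemize}
\item[(R1)] $|H_i|\in\{k_i,k_i+1\}$ for all $i$;
\item[(R2)] if $i$ likes a good in $H_j$, then $k_j\le k_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an assignment to agents who like their goods that minimizes $\sum_i|H_i|^2$. Draw an arc $i\to j$ if $i$ likes a good in $H_j$. If $i$ can reach $j$, then $|H_j|\le|H_i|+1$, since otherwise passing one good backwards along each arc of a simple path lowers the sum. Let $k_j$ be the minimum of $|H_i|$ over all $i$ that can reach $j$, including $j$ herself. This gives (R1). For an arc $i\to j$, everyone who reaches $i$ also reaches $j$, which gives (R2).
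\end{proof}

We fix the numbers $k_i$ from now on, but not the assignment.

\begin{definition}[Regular Allocation and Score]
Write $H_i$ and $Y_i$ for the heavy and the light goods in $X_i$. A partial allocation is \emph{regular} if it is clean, allocates all heavy goods, and satisfies (R1) and (R2). Put $\beta_i=|H_i|-k_i\in\{0,1\}$ and $e_i=\min\{k_i,1\}$. The \emph{score} of agent $i$ is
\[
w_i=e_i+\beta_i r+|Y_i|=u_i-(k_ir-e_i).
\]
\end{definition}

Scores lie in $\Gamma=\mathbb Z\cup(r+\mathbb Z)$. Among any three elements of $\Gamma$, two differ by an integer. Hence
\begin{equation}\label{eq:grid}
s_1<s_2<s_3 \text{ in }\Gamma\quad\Longrightarrow\quad s_3\ge s_1+1.
\end{equation}

\begin{lemma}\label{lem:compare}
In a regular allocation, if $i$ envies $j$, then $w_i<w_j$. If $i$ strongly envies $j$, then $w_i<w_j-1$ and $Y_j\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $d=1$ if $X_j$ contains a good that $i$ does not like, and $d=0$ otherwise. We claim that
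\begin{equation}\label{eq:compare}
v_i(X_j)-u_i\le w_j-w_i-d,
\end{equation}
or equivalently $v_i(X_j)-(k_ir-e_i)\le w_j-d$. The function $k\mapsto kr-\min\{k,1\}$ is nonnegative and increasing on the nonnegative integers. If $k_j\le k_i$, the claim follows from $v_i(X_j)\le u_j-d$. If $k_j>k_i$, then $v_i(H_j)=0$ by (R2) and $e_j=1$, so $v_i(X_j)\le|Y_j|\le w_j-1$. This proves~\eqref{eq:compare} and the first statement.

Suppose $i$ envies $X_j-g$. If she likes $g$, the left side of~\eqref{eq:compare} exceeds $1$. If she does not, it is positive and $d=1$. Either way, $w_j-w_i>1$.

Finally, if $Y_j=\emptyset$, then $X_j-g$ consists of at most $k_j$ heavy goods. By (R2), it is worth at most $k_ir\le u_i$ to $i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By Lemma~\ref{lem:compare}, the assignment of Lemma~\ref{lem:levels} with no light goods is regular and EFX. Among all regular EFX allocations, fix one, $\mathbf X$, whose scores are leximin optimal: when sorted in nondecreasing order, they are lexicographically largest. Unless stated otherwise, utilities, scores and envy refer to $\mathbf X$.

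\subsubsection{Fillers and Offers}
Choose disjoint sets $J_j$ of unallocated goods, called \emph{fillers}, with largest total size subject to
\begin{equation}\label{eq:filler}
J_j\neq\emptyset\quad\Longrightarrow\quad v_i(X_j\cup J_j)\le u_i\ \text{ for all }i\ne j.
\end{equation}
All fillers are light, and the partial allocation $(X_j\cup J_j)_{j\in N}$ is EFX. If it is complete, we are done. Suppose that some good $g$, necessarily light, is left. We will contradict the choice of $\mathbf X$.

By the maximality of the fillers,
\begin{equation}\label{eq:stuck}
\text{for every } j,\text{ some } i\neq j \text{ envies } (X_j\cup J_j)+g.
\end{equation}
Some agent likes $g$. Indeed, an agent of minimum score is unenvied by Lemma~\ref{lem:compare}, so otherwise~\eqref{eq:stuck} would fail for her by~\eqref{eq:filler}.

For $i\ne j$, put $\beta_{ij}=1$ if $i$ likes more than $k_i$ goods of $H_j$, and $\beta_{ij}=0$ otherwise. By (R1) and (R2), $\beta_{ij}=1$ implies that $k_i=k_j$, that $\beta_j=1$, and that $i$ likes all of $H_j$. The \emph{offer} of $j$ to $i$ is
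\[
c_i(j)=e_i+\beta_{ij}r+v_i(Y_j\cup J_j)\in\Gamma.
\]
Since $v_i(H_j)\le(k_i+\beta_{ij})r$, we have
\begin{equation}\label{eq:offer}
v_i(X_j\cup J_j)-u_i\le c_i(j)-w_i.
\end{equation}

\subsubsection{Hungry Agents}
We next identify agents for whom a light good can be made available. Let $\mathcal P$ be the smallest set of pairs (agent, light good) closed under the following rules.
\begin{itemize}
\item[(P0)] If $x$ likes $g$, then $(x,g)\in\mathcal P$.
\item[(P1)] If $(x,h)\in\mathcal P$, $i$ likes $h$, $w_i<w_x$ and $c_i(x)>w_i-1$, then $(i,h)\in\mathcal P$.
\item[(P2)] If $(x,h)\in\mathcal P$, no agent meets the conditions of (P1) for this pair, and $i$ envies $x$, then $(i,h')\in\mathcal P$ for all $h'\in Y_x$.
\end{itemize}
In every pair the agent likes the good; for (P2) this follows from EFX. An agent is \emph{hungry} if she appears in a pair, and \emph{poor} if her score is less than $r+1$.

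\begin{lemma}\label{lem:variant}
For each $(x,h)\in\mathcal P$, there is a regular EFX allocation $\mathbf X'$ with the same heavy bundles and scores as $\mathbf X$, in which $h$ is unallocated and $X'_i=X_i$ whenever $w_i\le w_x$.
\end{lemma}
\begin{proof}
We use induction on the derivation. For (P0), take $\mathbf X$. For (P1), reuse the allocation given for $(x,h)$.

For (P2), start with the allocation given for $(x,h)$, and replace $h'$ by $h$ in the bundle of $x$. This releases $h'$ and keeps regularity and all scores. Since $w_i<w_x$, it leaves the bundles of score at most $w_i$ unchanged.

Suppose some $z$ strongly envies $X_x-h'+h$. Then $w_z<w_x$ by Lemma~\ref{lem:compare}. If $z$ likes $h$, then $c_z(x)\le w_z-1$ because (P1) does not apply, so $v_z(X_x+h)\le u_z$ by~\eqref{eq:offer}. If $z$ does not like $h$, she values the new bundle at $v_z(X_x-h')\le u_z$. Both cases are contradictions.
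\end{proof}

\begin{definition}[Offer Graph]
The vertices of the \emph{offer graph} are the agents who are hungry or poor. For distinct vertices $i$ and $j$, there is an arc $i\to j$ in each of the following cases.
\begin{itemize}
\item[(A1)] Agent $i$ is poor and $c_i(j)>w_i$. If $j$ is hungry, we also require $w_i<w_j$.
\item[(A2)] Agent $j$ is not hungry, $i$ likes $g$, and $c_i(j)>w_i-1$.
\item[(A3)] Rule (P1) or (P2) derives a pair of $i$ from a pair of $j$.
\end{itemize}
\end{definition}

We record three properties. Every arc $i\to j$ has $c_i(j)>w_i-1$. If $c_i(j)\le w_i$, then the arc comes from (A2) or (P1), so $i$ is hungry. Every arc into a hungry agent starts at an agent of smaller score.

\begin{lemma}\label{lem:inarc}
Every vertex of the offer graph has an incoming arc.
\end{lemma}
\begin{proof}
Let $j$ be poor and not hungry, and take $i$ from~\eqref{eq:stuck}. If $i$ likes $g$, then~\eqref{eq:offer} gives an arc of type (A2). Otherwise $i$ envies $X_j\cup J_j$, so $J_j=\emptyset$ by~\eqref{eq:filler}. Then $w_i<w_j$ by Lemma~\ref{lem:compare}, and we have an arc of type (A1).

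Now let $(x,h)\in\mathcal P$. If (P1) applies to this pair, we are done, so assume it does not. Add $h$ to the bundle of $x$ in the allocation of Lemma~\ref{lem:variant}. The result is regular and has leximin-better scores, so it is not EFX. Hence some $i$ strongly envies $X_x+h$, and Lemma~\ref{lem:compare} gives $w_i<w_x$.

As (P1) does not apply, \eqref{eq:offer} shows that $i$ does not like $h$. So $i$ envies $x$. If $Y_x\neq\emptyset$, then (P2) gives an arc. If $Y_x=\emptyset$, then $w_i<w_x\le r+1$, and (A1) gives an arc.
\end{proof}

\begin{lemma}\label{lem:trail}
If $(x,h)\in\mathcal P$ and $h\neq g$, then the offer graph has a path $x\to\cdots\to y\to x'$, possibly with $y=x$, along which scores strictly increase, such that $h\in Y_{x'}$ and $c_y(x')>w_y$.
\end{lemma}
\begin{proof}
Rule (P2) provides such a path with a single arc. Rule (P1) adds one arc at the front of an existing path.
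\end{proof}

\subsubsection{Choosing a Cycle}
The offer graph is nonempty because someone likes $g$. Let $C$ be a strongly connected component that no arc enters. By Lemma~\ref{lem:inarc}, it has at least two vertices. Let $s\in C$ have the minimum score $\mu$ in $C$. Then $s$ is not hungry, since otherwise $C$ would contain an agent of smaller score. So $s$ is poor, and
\begin{equation}\label{eq:mu}
\mu<r+1.
\end{equation}
An agent $z$ with $w_z<\mu$ is a vertex outside $C$, so she has no arc into $C$. By (A1),
\begin{equation}\label{eq:below}
c_z(t)\le w_z\qquad\text{whenever } w_z<\mu \text{ and } t\in C.
\end{equation}

Consider a simple cycle in $C$ through $s$, and write $i^+$ for the successor of $i$ on it. Call an agent $i$ on the cycle \emph{critical} if $c_i(i^+)\le\mu$.

\begin{lemma}\label{lem:critical}
A critical agent $i$ has $c_i(i^+)=\mu<w_i$, and her predecessor on the cycle has score $\mu$.
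\end{lemma}
\begin{proof}
Since $c_i(i^+)\le\mu\le w_i$, agent $i$ is hungry. Her predecessor $p$ therefore satisfies $\mu\le w_p<w_i$. Also $w_i<c_i(i^+)+1\le\mu+1$. By~\eqref{eq:grid}, neither $c_i(i^+)<\mu<w_i$ nor $\mu<w_p<w_i$ is possible.
\end{proof}

Thus there are at most as many critical agents as agents of score $\mu$ on the cycle. To gain strictly, we find a spare good for the successor of $s$.

\begin{lemma}\label{lem:spare}
The cycle can be chosen so that the following holds for $j=s^+$. If $j$ is critical, then she likes a light good $h$ for which one of these statements is true:
\begin{enumerate}
\item $h=g$;
\item $h\in Y_{x'}$ for an agent $x'$ off the cycle with $w_{x'}>\mu+1$;
\item $h\in Y_{y^+}$ for an agent $y\ne j$ on the cycle with $c_y(y^+)>\mu+1$.
\end{enumerate}
Moreover, every agent $z$ with $w_z<\mu$ who likes $h$ has $c_z(j^+)\le w_z-1$.
\end{lemma}
\begin{proof}
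Take any simple cycle in $C$ through $s$. Suppose $j$ is critical, and put $x=j^+$. The arc $j\to x$ comes from (A2), in which case let $h=g$, or from (P1) applied to a pair $(x,h)$. In either case $j$ likes $h$. An agent $z$ violating the last statement would have an arc to $x$ by the same rule, which is impossible. If $h=g$, we are done.

Otherwise, take the path $P=(x\to\cdots\to y\to x')$ of Lemma~\ref{lem:trail}. We have $\mu<w_j<w_x$, so $w_x\ge\mu+1$ by~\eqref{eq:grid}. Hence $P$ avoids $s$ and $j$, and both $w_{x'}$ and $c_y(x')$ exceed $\mu+1$. If $x'$ is off the cycle, statement 2 holds.

If $x'$ is on the cycle, let $Q$ be the part of the cycle from $x'$ to $s$. It avoids $j$. Let $q$ be the first vertex of $P$ that lies on $Q$. Form a new simple cycle by following $s\to j\to x$, then $P$ up to $q$, then $Q$ from $q$ to $s$. It lies in $C$, and $j$ still has successor $x$. If $q=x'$, statement 3 holds. Otherwise $x'$ is off the new cycle, and statement 2 holds.
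\end{proof}

\subsubsection{Rotating along the Cycle}
Fix the cycle of Lemma~\ref{lem:spare}. We build a new allocation from $\mathbf X$ in three steps.

\paragraph{Heavy goods.}
For each $i$ on the cycle with $\beta_{i,i^+}=1$, plan to move one good from $H_{i^+}$ to $i$. While some agent $i$ would end with $k_i+2$ heavy goods, cancel the move to her. Then carry out the remaining moves.

Only agents with $\beta_i=1$ give a good away, and each gives at most one, so (R1) holds. Goods move between agents with equal $k_i$, so (R2) holds. Each recipient likes the good she receives.

Every $i$ with $\beta_{i,i^+}=1$ ends with $k_i+1$ heavy goods. If the move to her is kept, she has at least $|H_i|+1-\beta_i=k_i+1$. If it is cancelled, she would have had $k_i+2$ with it, and no later cancellation affects her.

\paragraph{Light goods.}
Replace the light goods of each $i$ on the cycle by the goods of $Y_{i^+}\cup J_{i^+}$ that she likes. Agents off the cycle keep their bundles in $\mathbf X$. All other light goods become unallocated. The allocation is regular, and each $i$ on the cycle has score at least $c_i(i^+)\ge\mu$.

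\paragraph{The spare good.}
If $j=s^+$ is critical, give her the good $h$ of Lemma~\ref{lem:spare}. Her score rises above $\mu$. An agent who loses $h$ in this step still has score above $\mu$.

\medskip
Call the resulting regular allocation $\widehat{\mathbf X}$. The agents of score below $\mu$ are the same as in $\mathbf X$, and they have the same bundles. The agents of score $\mu$ off the cycle are also the same. On the cycle, only critical agents other than $j$ can now have score $\mu$. By Lemma~\ref{lem:critical}, their predecessors are distinct agents other than $s$ who had score $\mu$ in $\mathbf X$. Hence $\widehat{\mathbf X}$ has strictly fewer agents of score $\mu$ than $\mathbf X$.

\subsubsection{Restoring EFX}
Start from $\widehat{\mathbf X}$. While some agent $z$ strongly envies some agent $i$, delete a light good from the bundle of $i$. Such a good exists by Lemma~\ref{lem:compare}. The process keeps regularity and ends with an EFX allocation.

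\begin{lemma}\label{lem:trim}
After each deletion, the score of the agent who lost the good exceeds $\mu$.
\end{lemma}
\begin{proof}
Assume that this holds for all earlier deletions, and consider a deletion from $i$ caused by $z$. By Lemma~\ref{lem:compare}, the score of $i$ afterwards exceeds the current score of $z$. We may thus assume that the current score of $z$ is below $\mu$. Then $z$ still holds $X_z$.

The bundle of an agent $t$ off the cycle is a subset of $X_t$, which $z$ does not strongly envy. So $i$ is on the cycle. Her light goods lie in $Y_{i^+}\cup J_{i^+}$, apart from $h$ if $i=j$. By~\eqref{eq:below} and the last statement of Lemma~\ref{lem:spare}, they are worth at most $w_z-e_z$ to $z$.

Since $u_z=k_zr+w_z-e_z$ and $z$ envies $i$, agent $z$ must like more than $k_z$ of the heavy goods of $i$. By (R1) and (R2), $k_i=k_z$ and $i$ holds $k_i+1$ heavy goods. The score of $i$ after the deletion is therefore $e_i+r+\ell$ for an integer $\ell\ge0$, and it exceeds $w_z$. If $e_i=1$ or $w_z\ge r$, this score is at least $r+1$, which exceeds $\mu$ by~\eqref{eq:mu}.

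It remains to exclude the case $k_i=k_z=0$ and $u_z=w_z<r$. Here $z$ likes the single heavy good of $i$. Heavy goods moved only between agents on the cycle, so in $\mathbf X$ this good belonged to some $t\in C$. Then $z$ envied $t$, and~\eqref{eq:offer} gives $c_z(t)>w_z$. This contradicts~\eqref{eq:below}.
\end{proof}

By Lemma~\ref{lem:trim}, the final allocation has the same scores below $\mu$ as $\mathbf X$, and fewer scores equal to $\mu$. It is regular and EFX, which contradicts the choice of $\mathbf X$. So the fillers complete $\mathbf X$, and Theorem~\ref{thm:main} follows. \qed

\section{On EFX$^+$ and Pareto-Optimal Allocations}
We now allow arbitrary instances with $v_i(g)\in\{0,b,a\}$, where $a>b>0$. In particular, a good may be worth $a$ to one agent and $b$ to another. Compare complete allocations first by the number of agents with positive utility, and then by the product of these utilities. A best allocation is a \emph{maximum Nash welfare} (MNW) allocation. It is Pareto-optimal, because a Pareto-improvement is better in this order.

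\begin{theorem}\label{thm:mnw}
With values in $\{0,b,a\}$, every MNW allocation is EFX$^+$. Moreover, a complete EFX$^+$ allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
We show that an allocation is EFX$^+$ whenever no transfer of a single good improves it in the above order. Suppose that $v_i(X_j-h)>u_i$ for a good $h\in X_j$ that $i$ likes. Let $T$ be the set of goods in $X_j$ that $i$ likes, so $|T|\ge2$.

Agent $j$ likes every good in $T$, since otherwise a transfer to $i$ is an improvement. Hence $j$ keeps positive utility after giving away any one good of $T$, and so $u_i>0$. For each $g\in T$, we thus have $(u_i+v_i(g))(u_j-v_j(g))\le u_iu_j$, that is,
\[
\frac{v_i(g)}{v_j(g)}\,\bigl(u_j-v_j(g)\bigr)\le u_i.
\]
Let $\rho=\max_{g\in T}v_i(g)/v_j(g)$. For every $g$ attaining this maximum,
\[
\rho\bigl(u_j-v_j(g)\bigr)\le u_i<v_i(X_j-h)\le\rho\bigl(u_j-v_j(h)\bigr),
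\]
so $v_j(g)>v_j(h)$. This forces $v_j(g)=a$ and $v_j(h)=b$. But then $\rho\le1\le v_i(h)/v_j(h)$, so $h$ also attains the maximum. Taking $g=h$ gives a contradiction.

For the running time, note that EFX$^+$ depends only on how $a/b$ compares with the fractions $p/q$ for $1\le p,q\le m$. If $a/b$ is not one of them, replace it by the mediant of its two neighbors among them, or by $m+1$ if $a/b>m$. We may then take $a$ and $b$ to be integers at most $2m$.

Now perform improving transfers until none exists. The number of agents with positive utility rises at most $n$ times. Every other transfer multiplies the product by at least $1+1/(4m^4)$, and the product always lies between $1$ and $(2m^2)^n$. So the number of transfers is polynomial.
\end{proof}

Theorem~\ref{thm:mnw} cannot be strengthened to EFX, by the example in the introduction. It also does not extend to three positive values~\citep{ABFHV}.

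\section{Discussions and Future Work}
We have shown that EFX allocations exist for all utilities that are both tri-valued and restricted additive. Three questions remain.

The first is whether Theorem~\ref{thm:main} has a polynomial-time version for fractional $r$. Our improvement step is efficient, but it may lower large scores, and we have no polynomial bound on the number of steps.

The second is whether EFX allocations exist for all instances with values in $\{0,b,a\}$. By Theorem~\ref{thm:mnw}, the only obstacle in an MNW allocation is a good that is worthless to the envious agent. Our way of relocating such goods needs Lemma~\ref{lem:compare}, which can fail when an agent holds a good that someone else values more highly.

The third is whether Theorem~\ref{thm:main} extends to more base values. With three of them, a good of intermediate value may have to be wasted. An agent on a cycle can then lose more than one light good's worth, and~\eqref{eq:grid} no longer keeps her above the lowest score.

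\end{document}
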